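\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\n}{\mathbf n}
\newcommand{\R}{\mathbb R}
\newcommand{\Te}{\mathcal T_\ve}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\per}{{\rm per}}
\newcommand{\ini}{{\rm in}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}

\title{A short proof of the homogenization theorem for an electropermeabilization model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

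\begin{abstract}
We give a short proof of the theorem of Geb\"ack, Motschan Ulander and Pettersson on the homogenization of an electropermeabilization model in a periodic tissue. We lift the jump of the potential into the cells and unfold. The microscopic and the macroscopic problems then become the same evolution equation, with a linear part given by an orthogonal projection. The projections converge by the classical two-scale compactness theorem for $H_0^1(\Omega)$, and one Gr\"onwall estimate yields strong convergence of the solutions. No preliminary uniform estimates, surface compactness or monotonicity arguments are needed. The proof requires less regularity of the data and also gives strong two-scale convergence of the electric field.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the homogenization theorem of Geb\"ack, Motschan Ulander and Pettersson \cite[Theorem 2.3]{GMP}. We obtain all of its conclusions, under weaker assumptions, by estimating the difference between the microscopic and the macroscopic solution directly.

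Strong electric pulses make cell membranes temporarily more permeable. In the model of Kavian et al.\ \cite{KLPW}, the potential solves a conductivity equation on each side of the membrane, its jump obeys a capacitor law, and the membrane conductivity depends on a degree of poration governed by an ordinary differential equation. Dynamic membrane laws were homogenized by Amar et al.\ \cite{AABG04,AABG13}, and a different electroporation model by Ammari et al.\ \cite{AWZ}. In the scaling of \cite{GMP}, both the jump and the degree of poration oscillate at leading order, so the main task is to pass to the limit in nonlinear functions on the membranes.

The proof in \cite{GMP} is the only one known to us. It begins with uniform estimates for the solutions and their time derivatives. Weak limits are then extracted and described with the help of an extension operator and a Helmholtz decomposition for discontinuous fields. A monotonicity argument, together with a corrector theorem for the boundary excitation, identifies the nonlinear terms. Finally, the Arzel\`a--Ascoli theorem gives convergence at each time, and uniqueness for the limit problem removes the subsequences.

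The tools we use instead have well-known sources. Periodic unfolding is due to Cioranescu, Damlamian and Griso \cite{CDG}; see \cite{CDDGZ} for surfaces and \cite{DLT,Yang} for imperfect interfaces. The closest precedent for our argument is the work of Mielke, Reichelt and Thomas \cite{MRT}, who compare unfolded solutions of reaction--diffusion systems with their two-scale limit by Gr\"onwall's inequality; see also \cite{Rei} for imperfect transmission conditions. Eliminating a stationary equation by an orthogonal projection is a standard device in viscoplasticity \cite{AC,AN}. The reduction of the present model to an equation on the membrane appears in \cite{KLPW,GMP}.

Our contribution is to combine these tools so that the membranes play no part in the compactness step. A potential with jumps is the sum of a function in $H_0^1(\Omega)$ and a fixed lifting of its jump into the cells. After unfolding, the lifting operator does not depend on $\ve$, and the $H_0^1(\Omega)$ part is given by the projection $\Pi_\ve$ onto unfolded gradients. The only homogenization needed is therefore the convergence $\Pi_\ve\to\Pi_0$, a classical fact that involves no interface, no time and no nonlinearity. No result of \cite{GMP} enters the proof. Apart from basic facts on Sobolev spaces, we use two textbook theorems, stated below as Theorems \ref{th:NA} and \ref{th:Lions}.

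Section \ref{sec:model} states the problem and the result, and Section \ref{sec:hom} contains the proof. The routine fixed point argument for existence and uniqueness is given in Appendix \ref{sec:existence}.

\section{Electropermeabilization model}
\label{sec:model}

\subsection{Problem statement}

Let $Y=(0,1)^3$, and let $Y^c$ be a finite union of Lipschitz domains whose closures are pairwise disjoint and contained in $Y$. Put $\Gamma=\partial Y^c$ and $Y^e=Y\setminus\overline{Y^c}$, and assume that $Y^e$ is connected. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $\kappa_0>0$, and let $\ve>0$ run through a sequence tending to zero. Define
\begin{gather*}
K_\ve=\{k\in\mathbb Z^3:\ \ve(k+\overline{Y^c})\subset\Omega,\ \operatorname{dist}(\partial\Omega,\ve(k+Y^c))\ge\kappa_0\ve\},\\
\Omega_\ve^c=\bigcup_{k\in K_\ve}\ve(k+Y^c),\qquad \Omega_\ve^e=\Omega\setminus\overline{\Omega_\ve^c},\qquad \Gamma_\ve=\partial\Omega_\ve^c.
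\end{gather*}
We write $[u]=u^c-u^e$ for the jump and $\n$ for the normal pointing out of the cells. Gradients of functions with jumps are taken in each phase separately.

Given positive constants $c_m,S_0,S_1,M,\tau_{\rm ep},\tau_{\rm res}$, set $T_M(v)=\max(-M,\min(M,v))$ and
\[
S_M(v,X)=S_0v+S_1X\,T_M(v),\qquad
f(v,X)=\max\Big(\frac{\beta(v)-X}{\tau_{\rm ep}},\frac{\beta(v)-X}{\tau_{\rm res}}\Big).
\]
Let $\sigma_\ve(x)=\sigma(x/\ve)$, and let $p_\ve(t,\cdot)\in H^1(\Omega)$ solve ${\rm div}(\sigma_\ve\nabla p_\ve)=0$ in $\Omega$ with $p_\ve=g$ on $\partial\Omega$. The microscopic problem of \cite{GMP}, for $0<t\le T$, is
\begin{equation}\label{eq:micro}
\begin{aligned}
&{\rm div}(\sigma_\ve\nabla u_\ve)=0 &&\text{in }\Omega\setminus\Gamma_\ve,\\
&[\sigma_\ve\nabla u_\ve\cdot\n]=0 &&\text{on }\Gamma_\ve,\\
&c_m\partial_t[u_\ve]+S_M([u_\ve],X_\ve)=-\sigma_\ve(\ve\nabla u_\ve+\nabla p_\ve)\cdot\n &&\text{on }\Gamma_\ve,\\
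&\partial_tX_\ve=f([u_\ve],X_\ve) &&\text{on }\Gamma_\ve,\\
&[u_\ve](0)=V_\ve^\ini,\quad X_\ve(0)=X_\ve^\ini,\quad u_\ve|_{\partial\Omega}=0.
\end{aligned}
\end{equation}

Recall that $a_\ve\in L^2(\Gamma_\ve)$ converges \emph{weakly two-scale} to $a\in L^2(\Omega\times\Gamma)$ if $\ve\|a_\ve\|^2_{L^2(\Gamma_\ve)}$ is bounded and
\[
\ve\int_{\Gamma_\ve}a_\ve(x)\,\phi\big(x,\tfrac x\ve\big)\,\dd S\to\int_\Omega\int_\Gamma a\,\phi\,\dd S\,\dd x
\qquad\text{for all }\phi\in C(\overline\Omega;C_\per(Y)).
\]
The convergence is \emph{strong} if, in addition, $\ve\|a_\ve\|^2_{L^2(\Gamma_\ve)}\to\|a\|^2_{L^2(\Omega\times\Gamma)}$. In the bulk, $\ve\int_{\Gamma_\ve}$ and $\int_\Gamma$ are replaced by $\int_\Omega$ and $\int_Y$. For two-scale convergence in $L^2(0,T;L^2(\Omega))$ one also integrates in time and tests with $\phi(t,x)\psi(y)$, where $\phi\in C([0,T];L^2(\Omega))$ and $\psi\in C_\per(Y)$.

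Our assumptions are the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\sigma$ is measurable and $Y$-periodic, with $0<\underline\sigma\le\sigma\le\overline\sigma<\infty$.
\item\label{A2} $\beta:\R\to[0,1]$ is Lipschitz continuous.
\item\label{A3} $V_\ve^\ini,X_\ve^\ini\in L^2(\Gamma_\ve)$ converge strongly two-scale to $V^\ini,X^\ini$, and $0\le X_\ve^\ini\le1$.
\item\label{A4} $g\in L^2(0,T;H^{1/2}(\partial\Omega))$.
\end{enumerate}
They follow from the hypotheses (H1)--(H3), (H5) of \cite{GMP}. By \ref{A2} and the truncation, there is a constant $L$ such that, for $v,v'\in\R$ and $X,X'\in[0,1]$,
\begin{equation}\label{eq:Lip}
\begin{gathered}
|S_M(v,X)-S_M(v',X')|+|f(v,X)-f(v',X')|\le L\big(|v-v'|+|X-X'|\big),\\
|f(v,X)|\le L.
\end{gathered}
\end{equation}

\subsection{Limit problem and homogenization result}

Let $\mathcal M_j\in H^1_\per(Y)$ solve ${\rm div}(\sigma(e_j+\nabla\mathcal M_j))=0$, and put $A_{ij}=\int_Y\sigma(\delta_{ij}+\partial_i\mathcal M_j)\,\dd y$. Let $p_0$ solve ${\rm div}(A\nabla p_0)=0$ in $\Omega$ with $p_0=g$ on $\partial\Omega$, and set $G_0=\sum_j(e_j+\nabla_y\mathcal M_j)\partial_{x_j}p_0$. With $E_0=\nabla_xu_{-1}(t,x)+\nabla_yu_0(t,x,y)$, the macroscopic problem of \cite{GMP} is
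\begin{equation}\label{eq:macro}
\begin{aligned}
&{\rm div}_x\int_Y\sigma E_0\,\dd y=0 &&\text{in }\Omega,\\
&{\rm div}_y(\sigma E_0)=0 &&\text{in }\Omega\times(Y\setminus\Gamma),\\
&[\sigma E_0\cdot\n]=0 &&\text{on }\Omega\times\Gamma,\\
&c_m\partial_t[u_0]+S_M([u_0],X_0)=-\sigma(E_0+G_0)\cdot\n &&\text{on }\Omega\times\Gamma,\\
&\partial_tX_0=f([u_0],X_0) &&\text{on }\Omega\times\Gamma,\\
&[u_0](0)=V^\ini,\quad X_0(0)=X^\ini,\quad u_{-1}|_{\partial\Omega}=0, &&u_0^e\text{ is $Y$-periodic}.
\end{aligned}
\end{equation}

Both problems are understood weakly. Put
\[
\cU_\ve=\{\phi\in H^1(\Omega\setminus\Gamma_\ve):\ \phi|_{\partial\Omega}=0\},\qquad
\cU_0=L^2\big(\Omega;H^1(Y^c)\times H^1_\per(Y^e)\big).
\]
A solution of \eqref{eq:micro} is a pair $u_\ve\in L^2(0,T;\cU_\ve)$, $X_\ve\in H^1(0,T;L^2(\Gamma_\ve))$ such that $X_\ve$ solves its initial value problem and, for all $\phi\in\cU_\ve$,
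\begin{equation}\label{eq:micro-weak}
c_m\ddt\,\ve\!\int_{\Gamma_\ve}[u_\ve][\phi]\,\dd S+\ve\!\int_{\Gamma_\ve}S_M([u_\ve],X_\ve)[\phi]\,\dd S
+\int_\Omega\sigma_\ve(\ve\nabla u_\ve+\nabla p_\ve)\cdot\ve\nabla\phi\,\dd x=0.
\end{equation}
A solution of \eqref{eq:macro} is a triple $u_{-1}\in L^2(0,T;H_0^1(\Omega))$, $u_0\in L^2(0,T;\cU_0)$, $X_0\in H^1(0,T;L^2(\Omega\times\Gamma))$ such that $X_0$ solves its initial value problem and, for all $\phi\in H_0^1(\Omega)$ and $\psi\in\cU_0$,
\begin{equation}\label{eq:macro-weak}
\begin{split}
c_m\ddt\int_\Omega\int_\Gamma[u_0][\psi]\,\dd S\,\dd x&+\int_\Omega\int_\Gamma S_M([u_0],X_0)[\psi]\,\dd S\,\dd x\\
&+\int_\Omega\int_Y\sigma(E_0+G_0)\cdot(\nabla_x\phi+\nabla_y\psi)\,\dd y\,\dd x=0.
\end{split}
\end{equation}
Such identities are meant in integrated form, from $0$ to almost every $t$, with the prescribed initial jump inserted at time $0$. By integration by parts in time and density, they are equivalent to the weak formulations in \cite{GMP}. We identify correctors $u_0$ that differ by a function of $(t,x)$.

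\begin{theorem}\label{th:main}
Assume \ref{A1}--\ref{A4}. Then \eqref{eq:micro} and \eqref{eq:macro} have unique solutions, and the following holds as $\ve\to0$.
\begin{enumerate}[label=(\roman*)]
\item $\ve u_\ve\rightharpoonup u_{-1}$ weakly in $L^2(0,T;L^2(\Omega))$. For $\alpha=c,e$, the field $\ve\mathbf 1_{\Omega_\ve^\alpha}\nabla u_\ve$ converges strongly, and hence weakly, two-scale in $L^2(0,T;L^2(\Omega))^3$ to $\mathbf 1_{Y^\alpha}(\nabla_xu_{-1}+\nabla_yu_0^\alpha)$.
\item $\ve\int_{\Gamma_\ve}([u_\ve]^2+X_\ve^2)\,\dd S$ is bounded uniformly in $t$ and $\ve$. For every $t\in[0,T]$, the pair $([u_\ve],X_\ve)(t)$ converges weakly two-scale to $([u_0],X_0)(t)$.
\item This convergence is strong: uniformly in $t\in[0,T]$,
\[
\ve\int_{\Gamma_\ve}[u_\ve]^2\,\dd S\to\int_\Omega\int_\Gamma[u_0]^2\,\dd S\,\dd x,\qquad
\ve\int_{\Gamma_\ve}X_\ve^2\,\dd S\to\int_\Omega\int_\Gamma X_0^2\,\dd S\,\dd x.
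\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.3]{GMP}, where the convergence of the field in (i) is weak, the initial data are more regular, and $g,\partial_tg$ take values in $H^{3/2}(\partial\Omega)$.

\section{Homogenization}
\label{sec:hom}

In this section we rewrite \eqref{eq:micro} and \eqref{eq:macro} as one equation depending on $\ve\ge0$ and compare its solutions. The index $\ve=0$ always refers to the limit problem, and constants $C$ do not depend on $\ve$. Functions and vector fields given for $x\in\Omega$ are extended by zero to $x\in\R^3$. We work in the spaces
\[
\cH=L^2(\R^3;L^2(\Gamma)),\qquad \cV=L^2(\R^3;H^{1/2}(\Gamma)),\qquad \cZ=L^2(\R^3\times Y)^3,
\]
where $\cZ$ carries the scalar product $(E,F)_\cZ=\int_{\R^3}\int_Y\sigma(y)E\cdot F\,\dd y\,\dd x$.

\subsection{Unfolding and projections}

Put $D_\ve=\bigcup_{k\in K_\ve}\ve(k+Y)$, $D_0=\Omega$, and $\chi_\ve=\mathbf 1_{D_\ve}$. Up to a null set, $D_\ve\triangle\Omega$ lies within distance $(\sqrt3+\kappa_0)\ve$ of $\partial\Omega$, so $|D_\ve\triangle\Omega|\to0$. The unfolding of $\phi$ is
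\[
\Te\phi(x,y)=\phi(\ve k+\ve y)\qquad\text{for }x\in\ve(k+Y),\ k\in\mathbb Z^3.
\]
If $\phi$ is defined on $\Omega$, we take $y\in Y$. If $\phi$ is defined on $\Gamma_\ve$, we take $y\in\Gamma$ and set $\Te\phi=0$ for $x\notin D_\ve$. A change of variables in each cell shows that $\Te:L^2(\Omega)\to L^2(\R^3\times Y)$ is an isometry and that
\begin{equation}\label{eq:iso}
(\Te E,\Te F)_\cZ=\int_\Omega\sigma_\ve E\cdot F\,\dd x,\qquad (\Te a,\Te b)_\cH=\ve\int_{\Gamma_\ve}ab\,\dd S.
\end{equation}
For $\phi\in C(\overline\Omega;C_\per(Y))$, the bulk and surface unfoldings of $\phi(x,x/\ve)$ converge to $\phi$ in $L^2$, by uniform continuity. By density, $\Te\phi\to\phi$ for every $\phi\in L^2(\Omega)$. Consequently, weak (strong) two-scale convergence is equivalent to weak (strong) $L^2$ convergence of the unfoldings.

For $\ve>0$, let $Q_\ve$ average a function of $(x,y)$ in $x$ over each cell of $D_\ve$ and set it to zero for $x\notin D_\ve$. Let $Q_0$ be multiplication by $\chi_0$. These operators are orthogonal projections in both $\cH$ and $\cV$, and we put $\cH_\ve=Q_\ve\cH$, $\cV_\ve=Q_\ve\cV$. Thus $\cV_\ve=\Te H^{1/2}(\Gamma_\ve)$ for $\ve>0$, and $\cV_0=L^2(\Omega;H^{1/2}(\Gamma))$. In both $\cH$ and $\cV$ we have $Q_\ve\varphi\to Q_0\varphi$: this is clear when $\varphi$ is continuous and compactly supported in $x$, and it follows in general by density.

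Next, consider the subspaces of $\cZ$ formed by gradients \emph{without} jumps:
\[
\cW_\ve=\{\Te\nabla z:\ z\in H_0^1(\Omega)\},\qquad
\cW_0=\{\nabla_xz+\nabla_y\theta:\ z\in H_0^1(\Omega),\ \theta\in L^2(\Omega;H^1_\per(Y))\}.
\]
They are closed, by the Poincar\'e inequalities and the orthogonality of $\nabla_xz$ and $\nabla_y\theta$ in unweighted $L^2$. For $\ve\ge0$, let $\Pi_\ve$ be the orthogonal projection of $\cZ$ onto $\cW_\ve$, and put $P_\ve=I-\Pi_\ve$.

\begin{theorem}[Nguetseng \cite{Ngu}, Allaire {\cite[Proposition 1.14]{All}}]\label{th:NA}
Every bounded sequence $z_\ve$ in $H_0^1(\Omega)$ has a subsequence along which $\nabla z_\ve$ converges weakly two-scale to an element of $\cW_0$.
\end{theorem}

The following consequence is a form of the classical corrector theorem.

\begin{lemma}\label{lm:proj}
$\Pi_\ve F\to\Pi_0F$ in $\cZ$ for every $F\in\cZ$.
\end{lemma}
\begin{proof}
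Let $F=\nabla_xz+\nabla_y\theta\in\cW_0$, with $z$ and $\theta$ smooth and compactly supported in $x\in\Omega$. The fields $\Te\nabla\big(z+\ve\theta(x,x/\ve)\big)$ belong to $\cW_\ve$ and converge to $F$, so $\Pi_\ve F\to F$. By density this holds for all $F\in\cW_0$.

Now let $F\perp\cW_0$. We have $\Pi_\ve F=\Te\nabla z_\ve$ with $z_\ve$ bounded in $H_0^1(\Omega)$. By Theorem \ref{th:NA}, all weak cluster points of $\Pi_\ve F$ lie in $\cW_0$. Hence $\|\Pi_\ve F\|_\cZ^2=(\Pi_\ve F,F)_\cZ\to0$.
\end{proof}

This lemma also takes care of the boundary excitation. Put $G_\ve=\Te\nabla p_\ve$, and let $\tilde g\in L^2(0,T;H^1(\Omega))$ have trace $g$. The equation for $p_\ve$ says that $G_\ve\perp\cW_\ve$ and $G_\ve-\Te\nabla\tilde g\in\cW_\ve$. The equations for $\mathcal M_j$ and $p_0$ give $G_0\perp\cW_0$ and $G_0-\nabla\tilde g\in\cW_0$. Therefore, by Lemma \ref{lm:proj} and dominated convergence in $t$,
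\begin{equation}\label{eq:G}
G_\ve=P_\ve\Te\nabla\tilde g\ \longrightarrow\ P_0\nabla\tilde g=G_0\qquad\text{in }L^2(0,T;\cZ).
\end{equation}

\subsection{Reduction to one evolution equation}

Fix a bounded linear right inverse $\ell:H^{1/2}(\Gamma)\to H^1(Y^c)$ of the trace, and extend $\ell\varphi$ by zero to $Y^e$, so that $[\ell\varphi]=\varphi$. Letting $\ell$ act in the variable $y$, we obtain a bounded operator
\[
B=\nabla_y\ell:\cV\to\cZ,
\]
which does not depend on $\ve$. The next estimate is a uniform counterpart of the coercivity inequality for a fixed domain in \cite[Lemma A.1]{GMP}.

\begin{lemma}\label{lm:coer}
For all $\ve\ge0$ and $\varphi\in\cV$, we have $\|\varphi\|_\cV^2\le C\big(\|P_\ve B\varphi\|_\cZ^2+\|\varphi\|_\cH^2\big)$.
\end{lemma}
\begin{proof}
Let $\psi\in H^1(Y\setminus\Gamma)$, and let $\bar\psi$ equal the mean of $\psi$ on each component of $Y\setminus\Gamma$. The trace and Poincar\'e--Wirtinger inequalities give $\|[\psi-\bar\psi]\|_{H^{1/2}(\Gamma)}\le C\|\nabla\psi\|_{L^2(Y)}$. The jump $[\bar\psi]$ lies in a fixed finite-dimensional space, on which the $H^{1/2}$ and $L^2$ norms are equivalent. Hence
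\begin{equation}\label{eq:cell}
\|[\psi]\|_{H^{1/2}(\Gamma)}\le C\big(\|\nabla\psi\|_{L^2(Y)}+\|[\psi]\|_{L^2(\Gamma)}\big).
\end{equation}
For almost every $x$, an element of $\cW_\ve$ has the form $\nabla_yh_x$ with $h_x\in H^1(Y)$. Indeed, $h_x=\ve^{-1}\Te z(x,\cdot)$ if $\ve>0$, and $h_x(y)=y\cdot\nabla z(x)+\theta(x,y)$ if $\ve=0$. Choose $h_x$ in this way for $\Pi_\ve B\varphi$. Then $\psi=\ell\varphi(x,\cdot)-h_x$ has jump $\varphi(x,\cdot)$ and gradient $P_\ve B\varphi(x,\cdot)$. Apply \eqref{eq:cell}, square, and integrate in $x$.
\end{proof}

For $\ve\ge0$, consider the following problem: find $v_\ve\in L^2(0,T;\cV_\ve)$ and $\xi_\ve\in H^1(0,T;\cH_\ve)$ such that
\begin{equation}\label{eq:red}
\begin{aligned}
&c_m\ddt(v_\ve,\varphi)_\cH+(S_M(v_\ve,\xi_\ve),\varphi)_\cH+(P_\ve Bv_\ve+G_\ve,B\varphi)_\cZ=0\qquad\text{for all }\varphi\in\cV_\ve,\\
&\partial_t\xi_\ve=\chi_\ve f(v_\ve,\xi_\ve).
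\end{aligned}
\end{equation}
The initial value is $(\Te V_\ve^\ini,\Te X_\ve^\ini)$ for $\ve>0$ and $(V^\ini,X^\ini)$ for $\ve=0$. By \ref{A3}, the former converges to the latter in $\cH^2$. In particular, $0\le X^\ini\le1$.

\begin{lemma}\label{lm:red}
Problem \eqref{eq:red} is equivalent to \eqref{eq:micro} for $\ve>0$, with $(v_\ve,\xi_\ve)=(\Te[u_\ve],\Te X_\ve)$, and to \eqref{eq:macro} for $\ve=0$, with $(v_0,\xi_0)=([u_0],X_0)$. Moreover,
\begin{equation}\label{eq:fields}
\Te(\ve\nabla u_\ve)=P_\ve Bv_\ve,\qquad \nabla_xu_{-1}+\nabla_yu_0=P_0Bv_0.
\end{equation}
\end{lemma}
\begin{proof}
For $a\in H^{1/2}(\Gamma_\ve)$, define $\ell_\ve a$ by $\Te\ell_\ve a=\ell\,\Te a$. This function vanishes outside $\Omega_\ve^c$ and has jump $a$. A piecewise $H^1$ function with no jump is in $H^1$. Hence every $\phi\in\cU_\ve$ and every $\psi\in\cU_0$ splits uniquely as
\begin{equation}\label{eq:split}
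\phi=\ve^{-1}z+\ell_\ve[\phi],\quad z\in H_0^1(\Omega);\qquad\quad
\psi=\theta+\ell[\psi],\quad\theta\in L^2(\Omega;H^1_\per(Y)).
\end{equation}
Note that $\Te(\ve\nabla\phi)=\Te\nabla z+B\Te[\phi]$ and $\nabla_y\psi=\nabla_y\theta+B[\psi]$. So the pairs $(\Te(\ve\nabla\phi),\Te[\phi])$ arising in \eqref{eq:micro-weak}, and the pairs $(\nabla_x\phi+\nabla_y\psi,[\psi])$ arising in \eqref{eq:macro-weak}, are exactly
\[
(F'+B\varphi,\ \varphi),\qquad F'\in\cW_\ve,\quad\varphi\in\cV_\ve,
\]
with $\ve>0$ and $\ve=0$, respectively. Write the pair belonging to the unknown potential as $(F+Bv_\ve,v_\ve)$, with $F(t)\in\cW_\ve$. By \eqref{eq:iso}, both weak formulations become
\[
c_m\ddt(v_\ve,\varphi)_\cH+(S_M(v_\ve,\xi_\ve),\varphi)_\cH+(F+Bv_\ve+G_\ve,F'+B\varphi)_\cZ=0
\qquad\text{for all }F'\in\cW_\ve,\ \varphi\in\cV_\ve.
\]
Since $G_\ve\perp\cW_\ve$, the identities with $\varphi=0$ say precisely that $F=-\Pi_\ve Bv_\ve$ for almost every $t$. This gives \eqref{eq:fields}, and the identities with $F'=0$ then form the first line of \eqref{eq:red}. The second line is the equation for $X_\ve$, unfolded when $\ve>0$. Conversely, given a solution of \eqref{eq:red}, the choice $F=-\Pi_\ve Bv_\ve$ and \eqref{eq:split} recover the potentials.
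\end{proof}

\begin{lemma}\label{lm:exist}
For each $\ve\ge0$, problem \eqref{eq:red} has a unique solution. It satisfies $v_\ve\in C([0,T];\cH_\ve)$ and $0\le\xi_\ve\le1$.
\end{lemma}

The proof is in Appendix \ref{sec:existence}. Together, Lemmas \ref{lm:red} and \ref{lm:exist} give the existence and uniqueness asserted in Theorem \ref{th:main}.

\subsection{Proof of the homogenization result}

We estimate the differences
\[
w=v_\ve-Q_\ve v_0\in L^2(0,T;\cV_\ve),\qquad \eta=\xi_\ve-\xi_0.
\]
Let $\varphi\in\cV_\ve$, and test the limit equation with $\chi_0\varphi\in\cV_0$. The factor $\chi_0$ can be dropped, because $v_0$, $S_M(v_0,\xi_0)$ and $P_0Bv_0+G_0$ vanish for $x\notin\Omega$. Also, $(v_0,\varphi)_\cH=(Q_\ve v_0,\varphi)_\cH$. Subtracting from \eqref{eq:red}, we obtain
\begin{equation}\label{eq:diff}
\begin{aligned}
&c_m\ddt(w,\varphi)_\cH+(P_\ve Bw,B\varphi)_\cZ=-(r_\ve,B\varphi)_\cZ-\big(S_M(v_\ve,\xi_\ve)-S_M(v_0,\xi_0),\varphi\big)_\cH,\\
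&\partial_t\eta=\chi_\ve\big(f(v_\ve,\xi_\ve)-f(v_0,\xi_0)\big)+(\chi_\ve-\chi_0)f(v_0,\xi_0),
\end{aligned}
\end{equation}
where $r_\ve=P_\ve BQ_\ve v_0-P_0Bv_0+G_\ve-G_0$. Put
\[
\delta_\ve(t)=\|r_\ve(t)\|_\cZ+\|Q_\ve v_0(t)-v_0(t)\|_\cH+|D_\ve\triangle\Omega|^{1/2}.
\]
This quantity does not involve the microscopic solution. Since $v_0\in L^2(0,T;\cV_0)$, Lemma \ref{lm:proj}, \eqref{eq:G} and dominated convergence show that $\delta_\ve\to0$ in $L^2(0,T)$.

Apply the energy identity of Theorem \ref{th:Lions} to the first equation in \eqref{eq:diff}, and multiply the second by $\eta$. By \eqref{eq:Lip} and $\|v_\ve-v_0\|_\cH\le\|w\|_\cH+\delta_\ve$,
\[
\frac12\ddt\big(c_m\|w\|_\cH^2+\|\eta\|_\cH^2\big)+\|P_\ve Bw\|_\cZ^2
\le C\delta_\ve\|w\|_\cV+C\big(\|w\|_\cH^2+\|\eta\|_\cH^2+\delta_\ve^2\big).
\]
Lemma \ref{lm:coer} and Young's inequality absorb the first term on the right. Gr\"onwall's inequality then yields
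\begin{equation}\label{eq:main-est}
\sup_{[0,T]}\big(\|w\|_\cH^2+\|\eta\|_\cH^2\big)+\int_0^T\|w\|_\cV^2\,\dd t
\le C\Big(\|w(0)\|_\cH^2+\|\eta(0)\|_\cH^2+\int_0^T\delta_\ve^2\,\dd t\Big).
\end{equation}
Here $w(0)=\Te V_\ve^\ini-Q_\ve V^\ini$ and $\eta(0)=\Te X_\ve^\ini-X^\ini$, so the right-hand side tends to zero. Furthermore, $Q_\ve v_0\to v_0$ in $L^2(0,T;\cV)$, and also in $C([0,T];\cH)$ because $v_0([0,T])$ is compact in $\cH$. We conclude that
\begin{equation}\label{eq:conv}
\Te[u_\ve]\to[u_0]\ \text{ in }C([0,T];\cH)\cap L^2(0,T;\cV),\qquad \Te X_\ve\to X_0\ \text{ in }C([0,T];\cH).
\end{equation}
In view of \eqref{eq:iso}, this proves (ii) and (iii).

It remains to read off (i). By \eqref{eq:fields}, \eqref{eq:conv} and Lemma \ref{lm:proj},
\[
\Te(\ve\nabla u_\ve)=P_\ve Bv_\ve\ \longrightarrow\ P_0Bv_0=\nabla_xu_{-1}+\nabla_yu_0\qquad\text{in }L^2(0,T;\cZ).
\]
Multiplying by $\Te\mathbf 1_{\Omega_\ve^c}=\chi_\ve\mathbf 1_{Y^c}$ gives the convergence of the intracellular field, and the extracellular one follows by subtraction.

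Finally, split $\ve u_\ve=z_\ve+\ve\ell_\ve[u_\ve]$ and $u_0=\theta_0+\ell[u_0]$ as in \eqref{eq:split}. We have $\|\ve\ell_\ve[u_\ve]\|_{L^2(\Omega)}\le C\ve\|v_\ve\|_\cV$, which tends to zero in $L^2(0,T)$. Moreover,
\[
\Te\nabla z_\ve=-\Pi_\ve Bv_\ve\ \longrightarrow\ -\Pi_0Bv_0=\nabla_xu_{-1}+\nabla_y\theta_0\qquad\text{in }L^2(0,T;\cZ).
\]
Test this in unweighted $L^2$ with $\Te F$, where $F\in L^2((0,T)\times\Omega)^3$. Since $\int_Y\nabla_y\theta_0\,\dd y=0$, we get $\nabla z_\ve\rightharpoonup\nabla u_{-1}$ in $L^2((0,T)\times\Omega)^3$, that is, $z_\ve\rightharpoonup u_{-1}$ in $L^2(0,T;H_0^1(\Omega))$. Hence $\ve u_\ve\rightharpoonup u_{-1}$ in $L^2(0,T;L^2(\Omega))$, and Theorem \ref{th:main} is proved.\qed

\begin{remark}
Suppose that the limit solution satisfies $|[u_0]|\le M$. Then (i)--(iii) also hold for any solutions of the untruncated microscopic problem, in which $S_M(v,X)$ is replaced by $(S_0+S_1X)v$. Indeed, Lemma \ref{lm:red} and the bound $0\le\xi_\ve\le1$ are unaffected, and the Lipschitz estimate used in \eqref{eq:diff} follows from
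\[
(S_0+S_1\xi_\ve)v_\ve-(S_0+S_1\xi_0)v_0=(S_0+S_1\xi_\ve)(v_\ve-v_0)+S_1v_0(\xi_\ve-\xi_0).
\]
No pointwise bound on $[u_\ve]$ is needed. We do not claim that $[u_0]$ is bounded in general.
\end{remark}

\section*{Conclusions}

Once the jump is lifted into the cells, the microscopic and macroscopic electropermeabilization problems are two instances of equation \eqref{eq:red}. The homogenization theorem of \cite{GMP} then expresses the continuous dependence of the solution of this equation on the projections $\Pi_\ve$ and $Q_\ve$ and on the data. Estimate \eqref{eq:main-est} gives this dependence in strong norms, so the limits of the nonlinear terms never have to be identified separately.

\appendix
\section{Well-posedness of the reduced problem}
\label{sec:existence}

We use the following classical result on linear equations; see \cite[Chapter III]{Sho} or \cite[Theorem 10.9]{Bre}.

\begin{theorem}[J.-L. Lions]\label{th:Lions}
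Let $V\subset H$ be separable Hilbert spaces, with a dense and continuous embedding. Let $a$ be a bounded bilinear form on $V$ such that $\|\varphi\|_V^2\le C(a(\varphi,\varphi)+\|\varphi\|_H^2)$ for all $\varphi\in V$. For every $R\in L^2(0,T;V')$ and every initial value in $H$, there is exactly one $w\in L^2(0,T;V)$ with
\[
\ddt(w,\varphi)_H+a(w,\varphi)=\langle R,\varphi\rangle\qquad\text{for all }\varphi\in V.
\]
It belongs to $C([0,T];H)$, the function $\|w\|_H^2$ is absolutely continuous, and
\[
\frac12\ddt\|w\|_H^2+a(w,w)=\langle R,w\rangle .
\]
\end{theorem}

By Lemma \ref{lm:coer}, this applies to $\cV_\ve\subset\cH_\ve$ and $a(w,\varphi)=c_m^{-1}(P_\ve Bw,B\varphi)_\cZ$, for which $a(w,w)=c_m^{-1}\|P_\ve Bw\|_\cZ^2\ge0$.

\begin{proof}[Proof of Lemma \ref{lm:exist}]
We have $f(v,X)\ge0$ for $X\le0$ and $f(v,X)\le0$ for $X\ge1$. For almost every $(x,y)$, the function $t\mapsto\xi_\ve(t,x,y)$ is absolutely continuous and starts in $[0,1]$, so the second equation in \eqref{eq:red} keeps it in $[0,1]$. We may therefore replace $S_M(v,X)$ by $S_M(v,\max(0,\min(1,X)))$ without changing the set of solutions. Both nonlinear terms are then Lipschitz maps from $\cH_\ve^2$ to $\cH_\ve$.

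Given $\hat U\in C([0,T];\cH_\ve^2)$, let $U=(v,\xi)$ solve \eqref{eq:red} with the nonlinear terms evaluated at $\hat U$. Here $v$ is given by Theorem \ref{th:Lions} and $\xi$ by integration in time. For two inputs $\hat U_1,\hat U_2$, the energy identity and $a(w,w)\ge0$ give
\[
\|U_1(t)-U_2(t)\|_{\cH^2}\le C\int_0^t\|\hat U_1(s)-\hat U_2(s)\|_{\cH^2}\,\dd s.
\]
Thus $\hat U\mapsto U$ is a contraction in the norm $\sup_te^{-2Ct}\|U(t)\|_{\cH^2}$, and its fixed point solves \eqref{eq:red}. Conversely, every solution is continuous in time by Theorem \ref{th:Lions}, so it coincides with this fixed point.
\end{proof}

\end{document}
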